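# Easton Functions in Inner Models of $L[0^\#]$

Claude

*Autonomous unpublished manuscript*

We determine, apart from one case described below, which Easton functions of $L$ are continuum functions of inner models of $L[0^\#]$ with the same cofinalities as $L$. Throughout, $V=L[0^\#]$. Cardinalities, cofinalities, successors and alephs are those of $V$ unless marked otherwise.

Easton [70] realized every such function in a generic extension of $L$. Friedman–Ondrejovič [08] (see also Friedman [06]) found inner models for the functions definable from ordinals $\le\omega_1$. Using a morass, they also found one in which $\omega_1$ is a strong limit and $2^{\omega_1}=\omega_2$. This left the problem of characterizing the realizable functions when arbitrary parameters are allowed. The GCH in $V$ imposes $F(\kappa)<\kappa^{++}$, and the natural conjecture, which we believe originates with them, is that nothing more is needed. We refute this and find the missing conditions.

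For instance, every Easton function with $F(\kappa)<\kappa^+$ for all $\kappa$ is realizable. The GCH can first fail in an inner model at $\kappa$, with $2^\kappa=\kappa^+$, when $\kappa$ is $\omega_2$ or $\aleph_\omega$. It cannot do so when $\kappa$ is $\aleph_{\omega_1}$ or is ineffable.

Let $\langle i_\beta\mid\beta\in\mathrm{ORD}\rangle$ enumerate the class $I$ of Silver indiscernibles, and let $i^*$ be the next indiscernible after $i$.

**Definition.** An *Easton function* is a nondecreasing map $F$ from $L$-regular cardinals to $L$-cardinals, definable in $L$ with parameters, such that $\operatorname{cf}^L F(\kappa)>\kappa$. An inner model $W$ *realizes* $F$ if it has the same cofinalities as $L$ and $(2^\kappa)^W=F(\kappa)$ for all $L$-regular $\kappa$.

Put $F^-(\kappa)=(\nu^\kappa)^L$, where $\nu$ is the supremum of $\kappa$ and the $F(\alpha)$, $\alpha<\kappa$. Call $\kappa$ a *jump* if $F(\kappa)>F^-(\kappa)$, and a *large jump* if also $F(\kappa)\ge\kappa^+$. With $\mu=|\kappa|$, call $\kappa$ *wide* if $\operatorname{cf}\kappa=\operatorname{cf}\mu$ and one of the following holds:

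(i) $\operatorname{cf}\mu=\omega$.

(ii) $\mu$ is regular and not ineffable.

(iii) $\kappa>\mu$, $F(\alpha)\ge\kappa$ for some $\alpha<\kappa$, and every final segment of $I\cap\kappa$ has size $\mu$.

**Realization Theorem.** *Let $F$ be an Easton function.*

*(a) If $F$ is realized in an inner model, then $F(\kappa)<\kappa^{++}$ for all $\kappa$ and every large jump is wide.*

*(b) The converse holds when "not ineffable" in (ii) is strengthened to "not weakly compact".*

So the characterization is exact if there is no weakly compact cardinal. By Lemma 2 it is also exact for every $F$ definable from ordinals below the least weakly compact. We do not decide the case of a large jump that is wide only through (ii), with $\mu$ weakly compact.

We use the following standard facts (Jech [03], Chapter 18). Indiscernibles are $L$-Mahlo, and uncountable cardinals are limit indiscernibles. A constructible club in a limit indiscernible $\kappa$ contains all large elements of $I\cap\kappa$. Indiscernibility also gives:

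$(\dagger)$ Let $i\in I$, and let $\kappa>i$ be a limit indiscernible or $\infty$. If $g$ is definable in $L$ from indiscernibles outside $[i,\kappa)$ and $g(i)\ge i^*$, then $g(i)\ge\kappa$.

Part (a) of the next lemma is the usual tool for building generics from $0^\#$ (Beller–Jensen–Welch [82], Friedman [00]).

**Lemma 1.** *(a) For $i\in I$, a constructible set of $L$-size $<i^{**}$ is the union of $\omega$ constructible sets of $L$-size $\le i$. Hence an $L$-regular cardinal that is not a limit indiscernible has cofinality $\omega$.*

*(b) For $\kappa=i_\beta$, the ordinals can be partitioned into nonempty constructible sets of $L$-size $\le\kappa$, the **$\kappa$-pieces**, with these properties. One piece is $\kappa$, and each other piece lies in some $[i_\gamma,i_{\gamma+1})$. For $\delta>\beta$, $i_\delta$ is the union of at most $|\delta-\beta|+\omega$ pieces. Every constructible set of $L$-size $\le\kappa$ meets only finitely many pieces.*

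*Proof.* (a) Each ordinal below $i^{**}$ has the form $t(\vec a,i,i^*,i^{**},\dots)$ with $\vec a<i$ and $t$ a Skolem term. Group the ordinals by $t$. For the second assertion, apply this with $i$ the largest indiscernible below the given cardinal; ordinals $\le i_0$ are countable.

(b) Suppose $i=i_\gamma\ge\kappa$ has been partitioned. Apply (a) to the set of constructible subsets of $i^*$ of $L$-size $\le i$. This gives constructible sets $X_0\subseteq X_1\subseteq\cdots$ of $L$-size $\le i$ such that each of those subsets lies in some $X_n$. Inject each $X_n\setminus(X_{n-1}\cup i)$ constructibly into $i$, and pull back the partition of $i$.

The count of pieces follows by induction. A constructible set of $L$-size $\le\kappa$ meets only finitely many intervals $[i_\gamma,i_{\gamma+1})$ above $\kappa$, since otherwise it would be cofinal in an indiscernible greater than $\kappa$. By induction it meets only finitely many pieces in each interval. $\dashv$

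*Proof of the Realization Theorem, part (a).* Let $W$ realize $F$. The GCH gives $F(\kappa)<\kappa^{++}$. Let $\kappa$ be a large jump and $\mu=|\kappa|$. We may assume $\mu>\omega$.

As $W$ and $L$ have the same cofinalities, $0^\#\notin W$. So covering and the Singular Cardinal Hypothesis hold in $W$. The latter gives $(2^{<\kappa})^W\le\nu$, where now $\nu=F^-(\kappa)$.

In $W$, index the binary sequences of length $<\kappa$ by ordinals below $\nu$. By covering, the initial segments of any $x\in(2^\kappa)^W$ have their indices in a constructible subset of $\nu$ of $L$-size $\kappa$. There are $\nu$ such subsets in $L$. Thus in $W$, $2^\kappa$ is the union of the branch sets of $\nu$ trees of size $\kappa$.

Suppose each of these trees has at most $\mu$ branches in $V$. If $\nu<\mu^+$ then $F(\kappa)<\mu^+$, and if $\nu\ge\mu^+$ then $F(\kappa)\le\nu$. Both are false. So some such tree $T$ has more than $\mu$ branches.

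Put $\theta=\operatorname{cf}\kappa$. A branch is determined by its nodes on $\theta$ cofinal levels. If $\theta<\operatorname{cf}\mu$, there are at most $\mu^\theta=\mu$ branches. If $\theta>\operatorname{cf}\mu$, write $T$ as the union of $\operatorname{cf}\mu$ sets of size $<\mu$. Each branch meets one of them cofinally, so again there are at most $\mu$ branches. Hence $\theta=\operatorname{cf}\mu$.

Now suppose that (i)–(iii) all fail. Then $\kappa=i_\beta$ with $\operatorname{cf}\beta=\theta>\omega$, and $\mu$ is singular or ineffable. We claim that for some infinite $\rho<\mu$ and all large $\gamma<\beta$, level $i_\gamma$ of $T$ is the union of $\rho$ sets in $W$, each of $W$-size $\le i_\gamma$.

If $F(\alpha)<\kappa$ for all $\alpha<\kappa$, then $(\dagger)$ gives $F(i_\gamma)<i_{\gamma+1}$ for large $\gamma$, and Lemma 1(a) applies. This covers $\kappa=\mu$, as $\mu$ is a limit cardinal. Otherwise the failure of (iii) gives a final segment of $I\cap\kappa$ of size $<\mu$, and we apply Lemma 1(b) with the $i_\gamma$-pieces. This proves the claim.

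For limit $\gamma$, each of the $\rho$ sets is the union of $\operatorname{cf}\gamma$ sets in $W$ of $W$-size $<i_\gamma$. On each of these, restriction to some ordinal below $i_\gamma$ is injective, because $i_\gamma$ is regular in $W$.

Choose $\langle\gamma_k\mid k<\theta\rangle$ increasing, continuous and cofinal in $\beta$, with $\gamma_0$ large. Choose cardinals $\langle\mu_k\mid k<\theta\rangle$ increasing, continuous and cofinal in $\mu$, with $\mu_0\ge\rho$. List the nodes of $T$ on the levels $i_{\gamma_k}$ as $\langle n_\zeta\mid\zeta<\mu\rangle$.

For limit $k$, let $B_k$ be the set of nodes on level $i_{\gamma_k}$ whose restrictions to the earlier levels $i_{\gamma_{k'}}$ all occur among the $n_\zeta$, $\zeta<\mu_k$. The injectivity just noted gives $|B_k|\le\rho\cdot\operatorname{cf}k\cdot\mu_k=\mu_k$. List $B_k$ as $\{t^k_\xi\mid\xi<\mu_k\}$. Every branch passes through $B_k$ for club many $k$.

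If $\mu$ is singular, we count as in Silver [75]. By Fodor's lemma, the index of a given branch in $B_k$ is bounded below $\mu$ on a stationary set of $k$. That set and the indices on it determine the branch. By the GCH there are at most $\mu$ possibilities.

If $\mu$ is ineffable, we argue as in Jensen–Kunen [69]. There are $A\subseteq\mu\times\mu$ and a stationary set of $k=\mu_k$ on which
$$A\cap(k\times k)=\{(\xi,\zeta)\in k\times k\mid n_\zeta\subseteq t^k_\xi\}.$$
A given branch has constant index $\xi$ on a stationary subset of this set. It therefore equals $\bigcup\{n_\zeta\mid(\xi,\zeta)\in A\}$. Again there are at most $\mu$ branches, a contradiction. $\dashv$

From now on, $F$ satisfies the hypothesis of (b). Let $K$ be the class of large jumps of uncountable cofinality.

**Lemma 2.** *$K$ is contained in every finite set $p\subseteq I$ from which $F$ is definable.*

*Proof.* Suppose $\kappa\in K\setminus p$, and let $\mu=|\kappa|$. By Lemma 1, $\kappa$ is a limit indiscernible. Take a successor indiscernible $\kappa'<\kappa$ with $p\cap[\kappa',\kappa]=\emptyset$, and with $\kappa'>\mu$ if $\kappa>\mu$. By indiscernibility, $\kappa'$ is a jump and $F(\kappa')\ge\mu^+$.

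If $\kappa=\mu$, this contradicts $F(\kappa')<\kappa'^{++}$. Otherwise $\kappa'$ is a large jump, so $\operatorname{cf}\mu=\operatorname{cf}\kappa'=\omega$. This contradicts $\operatorname{cf}\mu=\operatorname{cf}\kappa>\omega$. $\dashv$

Say that $\kappa\in K$ has *morass type* if $|\kappa|$ is regular and not weakly compact, and *tree type* otherwise. In the second case (iii) holds and $|\kappa|$ is a strong limit.

Define $f$ in $L$ as follows. At jumps, $f(\alpha)=F(\alpha)$. At other $L$-Mahlo $\alpha$, $f(\alpha)$ is the largest of $\alpha^{+L}$ and those $\kappa$ of tree type with $|\kappa|<\alpha<\kappa\le F(\alpha)$. Elsewhere $f(\alpha)=0$. Then:

- $f\le F$, and $f(\alpha)\ge\alpha^{+L}$ for $L$-Mahlo $\alpha$.
- $|f(\alpha)|\le|\alpha|$ unless $\alpha$ is a large jump, and $|f(\alpha)|\le|\alpha|^\omega$ unless $\alpha\in K$.
- If $\kappa$ has tree type, then $f(\alpha)\ge\kappa$ for all large $L$-Mahlo $\alpha<\kappa$.

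Our forcing adds $f(\alpha)$ Cohen subsets to $\alpha$. A Mahlo stage $\kappa$ remembers only the first $\kappa$ subsets added at each earlier stage.

**Definition** (in $L$). A *bit* is a triple $(\alpha,\xi,\eta)$ with $\alpha$ regular, $\xi<f(\alpha)$ and $\eta<\alpha$. Its *level* is $\alpha$ and its *column* is $\xi$. A set of bits is *small* if, for every regular $\lambda$, it has fewer than $\lambda$ bits of level $\le\lambda$. For Mahlo $\kappa$, let $D^\kappa$ be the set of bits with level and column both below $\kappa$.

We define $P$ by recursion on levels. For Mahlo $\alpha$, let $\Sigma_\alpha$ be the set of nice $P{\restriction}D^\alpha$-names for an element of $2$. For other $\alpha$, let $\Sigma_\alpha=2$. A *condition* is a function $p$ on a small set of bits, with $p(b)\in\Sigma_\alpha$ for $b$ of level $\alpha$.

Put $q\le p$ if $\operatorname{Dom}q\supseteq\operatorname{Dom}p$ and $q(b)=p(b)$ for every $b\in\operatorname{Dom}p$. At a Mahlo level $\alpha$, this equation need only be forced by $q{\restriction}D^\alpha$.

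Write $P_{\le\lambda}$ and $P_{<\kappa}$ for the restrictions to the indicated levels. Let $T_{(\lambda,\lambda']}$ be the set of conditions with levels in $(\lambda,\lambda']$, ordered by reverse inclusion.

Evaluating the names turns a generic filter into a function $H$ from bits to $2$. We call $H$ *generic* on a set of levels if it arises there in this way from an $L$-generic filter. Put $M_\kappa=L[H{\restriction}D^\kappa]$.

We use Easton's lemma in the following form. If $R$ is $\kappa$-cc and $Q$ is $<\kappa$-closed in a model $M$, then any $M$-generic filters for the two are mutually generic, and $Q$ adds no sequences of ordinals of length $<\kappa$ to the $R$-extension. Part (b) of the next lemma is a density reduction of the kind used for iterations in Friedman [93].

**Lemma 3.** *In $L$, let $\lambda<\lambda'$ be regular and let $\kappa$ be Mahlo.*

*(a) $P_{\le\lambda}$ is $\lambda^+$-cc and $P_{<\kappa}$ is $\kappa$-cc. Also $P{\restriction}D^\kappa\subseteq L_\kappa$ is a complete subforcing of $P_{<\kappa}$.*

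*(b) $T_{(\lambda,\lambda']}$ is closed under decreasing $\lambda$-sequences and is $\lambda'^+$-cc. The map $(p,t)\mapsto p\cup t$ projects $P_{\le\lambda}\times T_{(\lambda,\lambda']}$ onto $P_{\le\lambda'}$.*

*(c) If $H$ is a class of $V$ that is generic on every bounded initial segment of levels, then $L[H]$ realizes $F$.*

*Proof.* Conditions that agree on their common domain are compatible. Inductively $|\Sigma_\alpha|\le\alpha$, so the chain conditions follow from the $\Delta$-system arguments for Easton's product. If $r\le q{\restriction}D^\kappa$ in $P{\restriction}D^\kappa$, then $r$ together with the rest of $q$ extends both $r$ and $q$. This gives completeness. Closure holds by taking unions.

For the projection, suppose $q\le p\cup t$. Let $p'$ be the part of $q$ on levels $\le\lambda$. Let $t'$ be $t$ together with the values of $q$ at the other bits of higher level. Induction on levels shows that $p'\cup t'\le q$.

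For (c), note that $L[H]$ is the union of the models $L[H_{\le\lambda}]$. By (b) and Easton's lemma, all its $\lambda$-sequences of ordinals lie in the $\lambda^+$-cc extension $L[H_{\le\lambda}]$. So cofinalities are preserved, and counting names gives $2^\lambda\le F(\lambda)$.

At a jump, the columns give $F(\lambda)$ distinct subsets of $\lambda$. Elsewhere, induction gives $2^\lambda=(2^\lambda)^\lambda\ge F^-(\lambda)=F(\lambda)$. $\dashv$

For $L$-Mahlo $\kappa$, the model $M_\kappa$ satisfies $\kappa^{<\kappa}=\kappa$. Each of its sets of fewer than $\kappa$ ordinals is covered by a constructible set of $L$-size $<\kappa$. Hence $P_{\le\kappa}$ is equivalent to $P_{<\kappa}*\operatorname{Add}(\kappa,f(\kappa))^{M_\kappa}$.

Call a family of subsets of $\kappa$ *independent* if any finitely many of its members are mutually $\operatorname{Add}(\kappa,1)$-generic over $M_\kappa$.

**Lemma 4.** *Let $\kappa\in I$, and let $H$ be generic on the levels below $\kappa$. Let $\langle y_A\rangle$ be an independent family indexed by the $\kappa$-pieces $A$ that meet $f(\kappa)$. Copy each $y_A$, by a constructible bijection, onto the bits of level $\kappa$ with column in $A$. Then $H$ is generic on the levels $\le\kappa$. Moreover $y_A\in M_{\kappa'}$ whenever $\kappa'>\kappa$ is $L$-Mahlo and $A\subseteq\kappa'$.*

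*Proof.* A maximal antichain of $\operatorname{Add}(\kappa,f(\kappa))$ in $M_\kappa$ uses at most $\kappa$ columns. These are covered by a constructible set of $L$-size $\kappa$, and so lie in finitely many pieces. Independence therefore gives genericity over $M_\kappa$.

Since $L[H_{<\kappa}]$ is a $\kappa$-cc extension of $M_\kappa$, Easton's lemma gives genericity over $L[H_{<\kappa}]$. The last assertion follows from the definition of $D^{\kappa'}$. $\dashv$

**Lemma 5.** *There is an $H$ generic on the levels $\le i_0$. For $i\in I$, every $H$ generic on the levels $\le i$ extends to one generic on the levels $\le i^*$.*

*Proof.* We prove the second assertion first. By Lemma 3(b) and Easton's lemma, it suffices to find an $L$-generic for $T=T_{(i,i^*]}$. No element of $K$ lies in $(i,i^*]$. So the columns of $T$ meet at most $|i|^\omega$ of the $i^*$-pieces.

Let $R$ be defined like $T$, but with exactly $i^*$ columns at every level. It has $L$-size $i^*$. By Lemma 1(a), the constructible dense open subsets of its finite powers form the union of constructible families $\mathcal D_0\subseteq\mathcal D_1\subseteq\cdots$, each of $L$-size $\le i$.

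By recursion on $n$, choose a constructible sequence $\langle c_t\mid t\in{}^ni\rangle$ of conditions in $R$, each extending the condition at its predecessor. Require that every finite tuple with distinct indices belong to every set in $\mathcal D_n$ of the same arity. There are only $i$ requirements at step $n$, so closure suffices.

Each $x\in{}^\omega i$ now yields a filter, and finitely many distinct $x$ yield mutually generic filters. Assign a different $x$ to each piece $A$. Transfer its filter to the columns in $A$ by a constructible injection of $A$ into $i^*$. A maximal antichain of $T$ involves only finitely many pieces, so the result is generic.

For the levels $\le i_0$ there are at most $\omega_1$ pieces, and the finite powers of $R$ have only countably many constructible dense sets. Use a perfect tree of mutually generic filters. $\dashv$

At a limit indiscernible $\kappa$ we use the following forcings $Q(\kappa)$ of $M_\kappa$, and their finite products.

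- For a nonempty constructible $E$ with $|E|^L<\kappa$: the functions $E\times\rho\to2$ with $\rho<\kappa$.
- The *ordered arrays* $(\rho,\prec,Y)$ with $\rho<\kappa$, where $\prec$ linearly orders $\rho$ and $Y\subseteq\rho\times\rho$. The *row* of $x$ is $\{\eta\mid(x,\eta)\in Y\}$.

Both are ordered by end-extension, and we use the same definitions at successor indiscernibles. Each is a $<\kappa$-closed splitting tree of size $\kappa$. So below any condition it is equivalent in $M_\kappa$ to $\operatorname{Add}(\kappa,1)$. Finitely many distinct rows of a generic ordered array are mutually Cohen generic.

**Lemma 6.** *Let $\kappa=i_\beta$ with $\beta$ a limit. If $y{\restriction}i_{\gamma+1}$ is $Q(i_{\gamma+1})$-generic over $M_{i_{\gamma+1}}$ for unboundedly many $\gamma<\beta$, then $y$ is $Q(\kappa)$-generic over $M_\kappa$.*

*Proof.* Let $\dot D$ name a dense set. By the $\kappa$-cc, conditions have nice names in $L_\kappa$. In $L$, choose a function $\Phi$ sending each such name to a nice name in $L_\kappa$ for an extension of it in $\dot D$.

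For all large $\gamma$, $L_{i_{\gamma+1}}$ is closed under $\Phi$. The names in $L_{i_{\gamma+1}}$ are $P{\restriction}D^{i_{\gamma+1}}$-names. So their $\Phi$-images evaluate to a subset of $D$ that belongs to $M_{i_{\gamma+1}}$ and is dense in $Q(i_{\gamma+1})$. Hence $y$ meets $D$. $\dashv$

*Proof of the Realization Theorem, part (b).* We build $H$ by induction on the indiscernibles, making all choices by the canonical well ordering of $V$. Lemma 5 handles $i_0$ and the successor steps.

At a limit $\kappa=i_\beta$, the $\kappa$-cc shows that $H$ is already generic below $\kappa$. By Lemma 4 we need only supply an independent family. Its members must have initial segments in $M_\kappa$, so we arrange at earlier limit steps that these are remembered.

Fix a finite $p\subseteq I$ that contains $i_0$, the elements of $K$ and parameters for $f$, and contains $|i|$ for each uncountable $i\in p$. Let $i_a<i_b$ be consecutive in $p$, or let $i_a=\max p$ and $b=\infty$. We treat the limit $\beta\in(a,b]$.

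For $a\le\gamma<b$, reindex the first $i_{\gamma+1}$ columns of level $i_{\gamma+1}$ constructibly as $\langle z_\gamma(c)\mid c\in L_{i_{\gamma+1}}\rangle$. We call the indices $c$ *labels*. This array is Cohen generic over $M_{i_{\gamma+1}}$ and belongs to every later $M_{\kappa'}$. Put $\bar z_\gamma(c)=z_\gamma(c)\cap[i_\gamma,i_{\gamma+1})$.

Say that $y$ is *fed at $\gamma$* by a constructible set $\Lambda$ of labels if $y{\restriction}i_{\gamma+1}$ is the generic obtained from $\langle z_\gamma(c)\mid c\in\Lambda\rangle$ by a projection in $M_{i_{\gamma+1}}$. For example, a set $y$ is fed by the label $c$ if it agrees with $z_\gamma(c)$ on $[i_\gamma,i_{\gamma+1})$ and $y\cap i_\gamma\in M_{i_{\gamma+1}}$. Lemma 6 gives:

$(*)$ Finitely many objects that are fed by disjoint sets of labels, at a common unbounded set of $\gamma<\beta$, are mutually generic over $M_{i_\beta}$.

Let
$$S=\{\beta\in(a,b]\mid\operatorname{cf}\beta>\omega\text{ and }f(i_\beta)\ge i_{\beta+1}\}.$$
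We claim that $|S|\le|i_a|$. This is clear if $|i_b|=|i_a|$. Otherwise $i_b$ is a cardinal or $b=\infty$. If $\beta\in S$ and $\beta<b$, then $(\dagger)$ gives $f(i_\beta)\ge i_b\ge i_\beta^+$. This puts $i_\beta$ in $K\subseteq p$, which is impossible. The claim follows.

Every ordinal below $i_a^+$ embeds in the Kleene–Brouwer order on ${}^{<\omega}i_a$, since well-founded trees on $i_a$ have all ranks below $i_a^+$. Fix an order embedding $e$ of $S$ into this order. Let $E_\gamma$ be the set of $s\ge e(\beta')$, where $\beta'$ is the least element of $S$ above $\gamma$. If there is no such $\beta'$, let $E_\gamma=\emptyset$.

The sets $E_\gamma$ are constructible and decrease with $\gamma$. For $\beta\in S$, we have $e(\beta)\in E_\gamma$ exactly when $\gamma<\beta$. For $n<\omega$ and $s\in{}^{<\omega}i_a$, put
$$y_n=\bigcup_{\gamma}\bar z_\gamma(0,n),\qquad w_s=\bigcup_{\gamma}\bar z_\gamma(1,s),\qquad B_\beta=\langle w_s\cap i_\beta\mid s\in E_\beta\rangle .$$

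The set $f(i_\beta)\cap i_{\beta+1}$ contains $i_\beta^{+L}$, so it meets exactly $\aleph_0$ of the $i_\beta$-pieces. At each limit $\beta$ we fill these pieces with the sets $y_n\cap i_\beta$, with $B_\beta$ if $E_\beta\ne\emptyset$, and with an ordered array if one is prescribed below. Each object is first converted to a Cohen subset of $i_\beta$ by an equivalence in $M_{i_\beta}$.

By induction, $y_n\cap i_\gamma$ and $B_\gamma$ belong to $M_{i_{\gamma+1}}$ for all $\gamma\in[a,b)$. At limits this is Lemma 4, and at successors we add one block of the array $z$. Hence $y_n\cap i_\beta$ and $B_\beta$ are fed at every $\gamma\in[a,\beta)$. If $\beta\in S$, so is $w_{e(\beta)}\cap i_\beta$, and its label is not used by $B_\beta$.

Suppose next that $i_b$ has tree type, with $\mu=|i_b|\le i_a$ and $\theta=\operatorname{cf}\mu$. Take a tree $U$ of sequences, of height $\theta$, with levels of size $<\mu$ and with $\mu^+$ branches. For inaccessible $\mu$ use ${}^{<\mu}2$. For singular $\mu$ use the initial segments of a product of $\theta$ cardinals cofinal in $\mu$. Fix an injection $c:U\to\mu$.

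By (iii) there is an increasing continuous sequence $\langle\gamma_k\mid k<\theta\rangle$, cofinal in $b$ with $\gamma_0>a$, such that $f(i_{\gamma_k})\ge i_b$ and the interval $(\gamma_k,\gamma_{k+1})$ is at least as large as level $k$ of $U$. For a node or branch $t$ of length $l$, put
$$v_t=\bigcup_{k<l}\bar z_{\gamma_{k+1}}\bigl(2,c(t{\restriction}(k+1))\bigr).$$
For limit $l<\theta$, at step $\gamma_l$ we place the $v_t$ with $t$ on level $l$ in distinct pieces contained in $[i_{\gamma_l+1},i_{\gamma_{l+1}})$.

By induction and Lemma 4, $v_{t\restriction k}\in M_{i_{\gamma_{k+1}+1}}$. So $v_t$ is fed at every $\gamma_{k+1}$ with $k<l$. Distinct $t$ of the same length eventually use distinct labels. At step $b$ we thus have $\mu^+$ sets $v_t$, which by $(*)$ are independent together with the $y_n\cap i_b$.

If instead $i_b$ has morass type, with $\mu=|i_b|$, Lemma 7 below prescribes ordered arrays at certain limit steps $\beta<b$. Each is fed by the label $4$ at unboundedly many $\gamma<\beta$. The lemma also supplies $\mu^+$ subsets of $i_b$, any finite tuple of which is fed by that label at unboundedly many $\gamma<b$.

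It remains to fill any pieces left over at a limit step $\beta$. There are at most $|f(i_\beta)|$ of them, and none unless $f(i_\beta)>i_{\beta+1}$.

- If $i_\beta\in K$, then $\beta=b$. Use the $\mu^+$ sets just obtained.
- If $\operatorname{cf}\beta>\omega$ and $i_\beta\notin K$, then $\beta\in S$ and $|f(i_\beta)|\le|i_\beta|$. Split $w_{e(\beta)}\cap i_\beta$ into $i_\beta$ Cohen sets by the pairing function.
- If $\operatorname{cf}\beta=\omega$, then $|f(i_\beta)|\le|i_\beta|^\omega$. Choose $a\le\delta_0<\delta_1<\cdots$ cofinal in $\beta$, among the ordinals at which the prescribed array or the $v_t$ are fed, if there are such objects at this step. For $x\in\prod_n i_{\delta_n}$ put $u_x=\bigcup_n\bar z_{\delta_n}(3,x{\restriction}(n+1))$. There are $|i_\beta|^\omega$ of these sets. Each is fed at every $\delta_n$, since its part below $i_{\delta_n}$ consists of finitely many earlier blocks. Distinct $x$ eventually use distinct labels.

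In each case $(*)$ shows that the whole family used at step $\beta$ is independent. Lemma 4 continues the induction, and Lemma 3(c) finishes the proof, subject to Lemma 7. $\dashv$

For that lemma we use a *simplified $(\mu,1)$-morass with linear limits* (Velleman [84a], [84b]). Donder [85] proved that in $L$ one exists for every regular uncountable $\mu$ that is not weakly compact. We use this in the form relativized to $L[R]$ for a real $R$, here $R=0^\#$; the fine-structural proof is unchanged by a real parameter.

In what follows $\alpha$ and $\beta$ denote morass levels. The morass consists of ordinals $\theta_\alpha<\mu$ for $\alpha<\mu$, the ordinal $\theta_\mu=\mu^+$, and sets $\mathcal F_{\alpha\beta}$ of increasing maps $\theta_\alpha\to\theta_\beta$ for $\alpha<\beta\le\mu$. We need these properties:

(M1) For $\alpha<\beta<\beta'$, $\mathcal F_{\alpha\beta'}$ is the set of composites of maps in $\mathcal F_{\alpha\beta}$ and $\mathcal F_{\beta\beta'}$.

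(M2) $\mathcal F_{\beta,\beta+1}=\{\varphi^0,\varphi^1\}$. For some $\sigma$ the two maps agree below $\sigma$, while $\varphi^0(\xi)<\varphi^1(\zeta)$ for all $\xi$ and all $\zeta\ge\sigma$.

(M3) Any two ordinals below $\mu^+$ lie in the range of a single map in some $\mathcal F_{\alpha\mu}$.

(M4) If $\psi,\psi'\in\mathcal F_{\alpha\beta}$ and $\psi(\xi)=\psi'(\xi')$, then $\xi=\xi'$.

(M5) Each limit $\alpha<\mu$ has a sequence $\langle(\beta_\delta,\chi_\delta)\mid\delta<\tau\rangle$, with $\beta_\delta$ increasing and $\chi_\delta\in\mathcal F_{\beta_\delta\alpha}$, such that:

- for $\delta<\epsilon$, $\chi_\delta=\chi_\epsilon\circ g_{\delta\epsilon}$ with $g_{\delta\epsilon}\in\mathcal F_{\beta_\delta\beta_\epsilon}$;
- each $\psi\in\mathcal F_{\beta\alpha}$ is $\chi_\delta\circ\psi'$ for some $\delta$ with $\beta_\delta>\beta$ and some $\psi'\in\mathcal F_{\beta\beta_\delta}$;
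- for limit $\epsilon<\tau$, $\beta_\epsilon$ is a limit and its sequence is $\langle(\beta_\delta,g_{\delta\epsilon})\mid\delta<\epsilon\rangle$.

Choose indiscernibles $\langle\kappa_\alpha\mid\alpha<\mu\rangle$ above $i_a$, increasing, continuous and cofinal in $i_b$. For non-limit $\alpha$, let $\kappa_\alpha$ be a successor indiscernible greater than $\theta_\alpha$.

**Lemma 7.** *In the course of the construction one can define generic ordered arrays $\mathfrak A_\alpha$ on $\kappa_\alpha$ with the following properties. For limit $\alpha$, $\mathfrak A_\alpha$ is fed by the label $4$ unboundedly often below $\kappa_\alpha$; it is the array prescribed at that step. There are $\mu^+$ subsets of $i_b$, any finite tuple of which is fed by that label unboundedly often below $i_b$.*

*Proof.* An *embedding* of $\mathfrak A_\alpha$ into $\mathfrak A_\beta$ is an order-preserving map $r$ such that the row of $r(x)$, cut off at $\kappa_\alpha$, is the row of $x$.

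Along with $\mathfrak A_\beta$ we define embeddings $r_\psi\in M_{\kappa_\beta}$ for $\psi\in\mathcal F_{\alpha\beta}$, and an order-preserving *marking* $m_\beta$ from a subset of $\theta_\beta$ into $\mathfrak A_\beta$. Its domain is $\theta_\beta$ for non-limit $\beta$. For limit $\beta$ it is the union of the ranges of the morass maps into $\theta_\beta$. The markings need not belong to $L[H]$. We maintain:

(R1) $r_{\psi'\circ\psi}=r_{\psi'}\circ r_\psi$.

(R2) $r_\psi(m_\alpha(\xi))=m_\beta(\psi(\xi))$ for $\xi\in\operatorname{Dom}m_\alpha$.

(R3) If $\xi\in\operatorname{Dom}m_\beta$ exceeds every value of $\psi$, then $m_\beta(\xi)$ is above the range of $r_\psi$.

For non-limit $\alpha$, with $\kappa_\alpha=i_{\gamma+1}$, we specify a condition in $M_{\kappa_\alpha}$. We then obtain $\mathfrak A_\alpha$ from $z_\gamma(4)$, using an equivalence between Cohen forcing and the ordered arrays extending that condition. For $\alpha=0$ the condition is a copy of $\theta_0$, marked in order.

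Consider the step from $\beta$ to $\beta+1$, with $\varphi^0,\varphi^1,\sigma$ as in (M2). We have $\mathfrak A_\beta\in M_{\kappa_{\beta+1}}$; for limit $\beta$ this is because it was placed in a piece below $\kappa_\beta^*$. Let $X$ be the set of points below the mark of the least $\sigma'\ge\sigma$ in $\operatorname{Dom}m_\beta$. If there is no such $\sigma'$, let $X$ consist of all points.

Form $\mathfrak B$ by placing above $\mathfrak A_\beta$ a second copy of its part outside $X$, with the same rows. Let $r_{\varphi^0}$ be the inclusion. Let $r_{\varphi^1}$ fix $X$ and send the other points to their copies. Then (R2) defines marks on
$$\Theta=\varphi^0[\operatorname{Dom}m_\beta]\cup\varphi^1[\operatorname{Dom}m_\beta].$$

Insert a copy of $\theta_{\beta+1}$ immediately below each point of $\mathfrak B$, and another at the top. Mark each $\xi\notin\Theta$ by the $\xi$-th point of the copy below the mark of the next element of $\Theta$, or of the top copy if there is no next element. Number the points by an ordinal and fill the unspecified row entries with zeros. This is the required condition, and it belongs to $M_{\kappa_{\beta+1}}$.

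For $\psi=\varphi^d\circ\psi'$ put $r_\psi=r_{\varphi^d}\circ r_{\psi'}$. If $\varphi^0\circ\psi'=\varphi^1\circ\psi''$, then $\psi'=\psi''$ and its range lies below $\sigma$. By (R3) the range of $r_{\psi'}$ then lies in $X$, where $r_{\varphi^0}$ and $r_{\varphi^1}$ agree. So $r_\psi$ is well defined, and (R1) and (R2) hold.

By the placement of the new marks, it suffices to check (R3) for $\xi\in\Theta$. Let $\psi=\varphi^d\circ\psi'$, allowing $\psi'$ to be the identity. If $\xi\in\varphi^d[\operatorname{Dom}m_\beta]$, apply the induction hypothesis. Otherwise $\xi=\varphi^{1-d}(\xi')$ with $\xi'\ge\sigma$. If $d=0$, the mark of $\xi$ is in the second copy, above the whole range of $r_{\varphi^0}$. If $d=1$, the range of $\psi'$ must lie below $\sigma$. Then $\psi=\varphi^0\circ\psi'$, and the first case applies.

Now let $\alpha$ be a limit, with its sequence from (M5). We define permutations $\pi_\delta\in M_{\kappa_{\beta_\delta}}$ of $\kappa_{\beta_\delta}$, each of bounded support, so that $\pi_\epsilon$ extends $r_{g_{\delta\epsilon}}\circ\pi_\delta$ for $\delta<\epsilon$. Take $\pi_0$ to be the identity. Obtain $\pi_{\delta+1}$ by extending $r_{g_{\delta,\delta+1}}\circ\pi_\delta$ with the increasing bijection between the complements of its domain and range. At limit $\epsilon$, take $\pi_\epsilon$ to be the identity.

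Define $\mathfrak A_\alpha{\restriction}\kappa_{\beta_\delta}$ by pulling back the order and the rows of $\mathfrak A_{\beta_\delta}$ along $\pi_\delta$, and put $r_{\chi_\delta}=\pi_\delta^{-1}$. The choice at limit $\epsilon$ is legitimate by the last clause of (M5). Indeed, the construction of $\mathfrak A_{\beta_\epsilon}$ used the same $\pi_\delta$ for $\delta<\epsilon$, and so $r_{g_{\delta\epsilon}}=\pi_\delta^{-1}$.

For $\psi=\chi_\delta\circ\psi'$ put $r_\psi=r_{\chi_\delta}\circ r_{\psi'}$. By (R1) this does not depend on $\delta$. Define $m_\alpha$ by (R2). Each instance of (R1)–(R3) follows by pulling back along a large enough $\chi_\delta$.

We show by induction on limit $\alpha$ that, for unboundedly many successors $\alpha'<\alpha$, the array $\mathfrak A_\alpha{\restriction}\kappa_{\alpha'}$ is the pullback of $\mathfrak A_{\alpha'}$ by a permutation in $M_{\kappa_{\alpha'}}$ of bounded support. Fix $\delta$. If $\beta_{\delta+1}$ is a successor, take $\alpha'=\beta_{\delta+1}$. Otherwise apply the induction hypothesis to $\beta_{\delta+1}$. Choose $\alpha'>\beta_\delta$ so large that $\pi_{\delta+1}$ has support bounded in $\kappa_{\alpha'}$ and its restriction to $\kappa_{\alpha'}$ belongs to $M_{\kappa_{\alpha'}}$. Then compose the two permutations.

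Such a permutation acts as an automorphism on a dense set of conditions. So $\mathfrak A_\alpha$ is fed as required, and it is generic by Lemma 6.

Finally let $\xi<\mu^+$. By (M1), (M3) and (M4), for all large $\alpha$ there is a unique $\xi_\alpha<\theta_\alpha$ that some map in $\mathcal F_{\alpha\mu}$ sends to $\xi$. These ordinals are linked by morass maps. By (R2), the rows of the points $m_\alpha(\xi_\alpha)$, for large successor $\alpha$, cohere to a subset of $i_b$.

For finitely many distinct $\xi$, the $\xi_\alpha$ are eventually distinct, by (M3) and (M4). So at every large successor $\alpha$ the corresponding sets restrict to distinct rows of $\mathfrak A_\alpha$. Their tuple is therefore fed there by the label $4$. $\dashv$

**Examples**

(a) Let $\kappa=(\omega_1)^{+L}$. Put $F(\alpha)=\alpha^{+L}$ below $\kappa$, and $F(\alpha)=\max(\alpha^{+L},\omega_2)$ from $\kappa$ on. Then $F(\alpha)<\alpha^{++}$ everywhere. But $\kappa$ is a large jump of cofinality $\omega$ and cardinality $\omega_1$, so $F$ is not realizable. This refutes the conjecture mentioned at the start.

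(b) If $F(\kappa)<\kappa^+$ for all $\kappa$, there are no large jumps. So $F$ is realizable whatever its parameters, and no morass is used.

(c) Let $\kappa$ be an uncountable cardinal. Put $F(\alpha)=\alpha^{+L}$ below $\kappa$, and $F(\alpha)=\max(\alpha^{+L},\kappa^+)$ from $\kappa$ on. Then $F$ is realizable if $\kappa$ has cofinality $\omega$, or is regular and not weakly compact. The case $\kappa=\omega_1$ is the one treated by Friedman–Ondrejovič [08]. It is not realizable if $\kappa$ is ineffable or singular of uncountable cofinality.

(d) Enlarging earlier values of $F$ can make it realizable. Let $\mu=\aleph_{\omega_1}$ and $\kappa=i_{\mu+\mu}$. A realizable $F$ cannot have $F(\kappa)=\mu^+$ together with the GCH below $\kappa$. By (iii), it can have $F(\kappa)=\mu^+$ if it takes the value $\kappa$ on $[\mu^{+L},\kappa)$. In contrast, every realizable $F$ has $F(i_{\mu+\omega_1})<\mu^+$.

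(e) The simplest undecided instance is (c) with $\kappa$ weakly compact but not ineffable. No morass with linear limits exists at such a cardinal, so a positive answer would need a different treatment of the limit levels in Lemma 7.

**References**

Beller, A., Jensen, R., Welch, P. [82] *Coding the Universe*, Cambridge University Press.

Donder, H.-D. [85] Another look at gap-1 morasses, in *Recursion Theory*, Proc. Sympos. Pure Math. 42.

Easton, W. [70] Powers of regular cardinals, *Ann. Math. Logic* 1.

Friedman, S. D. [93] Iterated class forcing, arXiv preprint.

Friedman, S. D. [00] *Fine Structure and Class Forcing*, de Gruyter.

Friedman, S. D. [06] Internal consistency and the inner model hypothesis, *Bull. Symbolic Logic* 12.

Friedman, S. D., Ondrejovič, P. [08] The internal consistency of Easton's theorem, *Ann. Pure Appl. Logic* 156.

Jech, T. [03] *Set Theory*, third edition, Springer.

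Jensen, R., Kunen, K. [69] Some combinatorial properties of $L$ and $V$, circulated notes.

Silver, J. [75] On the singular cardinals problem, *Proc. ICM Vancouver 1974*.

Velleman, D. [84a] Simplified morasses, *J. Symbolic Logic* 49.

Velleman, D. [84b] Simplified morasses with linear limits, *J. Symbolic Logic* 49.
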